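\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Oe}{\mathcal{O}_{\mathcal{E}}}
\newcommand{\Our}{\mathcal{O}_{\widehat{\mathcal{E}^{\mathrm{ur}}}}}
\newcommand{\Cpt}{\mathcal{C}_{\varphi,\tau}}
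\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Fsep}{F_0^{\mathrm{sep}}}
\newcommand{\cf}{\textit{cf.}\ }

\title{\textbf{Galois cohomology and $(\varphi,\tau)$-modules:\\
a proof through the maximal unramified extension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, with $p$ odd and perfect residue field. Zhao attached a three-term complex to the $(\varphi,\tau)$-module of a $p$-adic representation of the absolute Galois group of $K$, and proved that it computes Galois cohomology. We give a short proof of this theorem, for integral and rational representations. The isomorphisms are written down on cocycles and checked directly. The only vanishing results needed are Hilbert 90 and the fact that inertia has cohomological dimension at most one. In particular, neither almost purity nor Tate--Sen descent is used.
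\end{abstract}

\section*{Introduction}

Let $p$ be an odd prime, $K$ a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$, and $G_K$ its absolute Galois group. Using the cyclotomic extension $K_\zeta$, Fontaine \cite{Fon90} described the $p$-adic representations of $G_K$ by $(\varphi,\Gamma)$-modules, and Herr \cite{Her98} computed their Galois cohomology by a three-term complex.

One can also work with the Breuil--Kisin extension $K_\pi$, generated by compatible $p$-power roots of a uniformizer. It is not Galois over $K$, and its Galois closure is $L=K_\pi K_\zeta$. Tavares Ribeiro \cite{Tav11} computed Galois cohomology by a four-term complex, which involves generators $\gamma$ of $\Gal(L/K_\pi)$ and $\tau$ of $\Gal(L/K_\zeta)$. Caruso \cite{Car13} classified representations by $(\varphi,\tau)$-modules: such an object is a $\varphi$-module $D$, with an operator $\tau_D$ on a scalar extension $D_\tau$ of $D$. Zhao then found a subgroup $D_{\tau,0}\subset D_\tau$ (definition \ref{def:complex}) for which the analogue of Herr's theorem holds.

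\begin{introtheorem}[Zhao, {\cite[Theorem 1.1.13]{Zha22}}]
Let $T$ be a $\ZZ_p$-representation or a $\QQ_p$-representation of $G_K$, with $(\varphi,\tau)$-module $(D,D_\tau)$. The cohomology of the complex
\[
0\longrightarrow D\xrightarrow{\ (\varphi-1,\ \tau_D-1)\ }D\oplus D_{\tau,0}
\xrightarrow{\ (\tau_D-1)\ominus(\varphi-1)\ }D_{\tau,0}\longrightarrow0
\]
is isomorphic, canonically and functorially, to the continuous Galois cohomology of $T$.
\end{introtheorem}

Zhao's proof starts from the vanishing of the higher cohomology of $\W(C^\flat)\otimes T$ over $L$, $K_\pi$ and $K_\zeta$, which comes from almost purity. It deduces that $\delta-\gamma$ is surjective on $D_\tau$, where $\delta=(\tau^{\chi(\gamma)}-1)/(\tau-1)$, so that the complex defines a cohomological functor. It then treats $\HH^1$ through Caruso's equivalence, and concludes by effaceability and a passage to the limit.

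The simplest earlier proof that we know is due to Gao and Zhao \cite{GZ24}. They reduce to the cohomology of $\Gal(L/K)$ with values in $D_\tau$, and express it through a Lazard--Serre resolution. They shorten the resulting complex using the surjectivity of $\gamma-1$ and $\delta-\gamma$, and finally replace $D_\tau^{\gamma=1}$ by $D$ through a comparison of $\varphi$-cohomologies. The vanishing statements behind these steps are obtained by Tate--Sen descent. Their method also covers overconvergent coefficients, which we do not consider. Yuan \cite{Yua25} makes a similar reduction over imperfect coefficient rings.

The proof given here uses none of this machinery. It rests on two observations. The first is that $D_{\tau,0}$ is the group of continuous $1$-cocycles $G_K\to\W(C^\flat)\otimes T$ which vanish on the Galois group $G_\pi$ of $K_\pi$. The second concerns degree $2$, where the difficulty lies. Since inertia has cohomological dimension at most one, every class in $\HH^2(G_K,T)$ is the Artin--Schreier boundary of a $1$-cocycle with values in the small module $\W(\kbar)\otimes T$. Now $\W(\kbar)$ is contained in the ring $\Our$ which defines $D$. So Hilbert 90 is enough to make this cocycle vanish on $G_\pi$, that is, to turn it into an element of $D_{\tau,0}$. No cohomology group of $\W(C^\flat)\otimes T$ has to be computed.

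The first observation has close antecedents. It is implicit in the description of $\HH^1$ by extensions in \cite[\S1.3]{Zha22}, and Du and Zhao \cite{DZ26} interpret the same condition, for prismatic coefficients, as a \v{C}ech--Alexander cocycle condition. Our formula in degree $1$ is that of Cherbonnier and Colmez \cite[Proposition I.4.1]{CC99}, whose $(\varphi,\tau)$ version is due to Zhao (\cf the account in \cite[\S1]{Yua25}). Lemma \ref{lem:AS} is standard (\cf \cite[Lemma 1.8]{Tav11} and \cite[\S1.1]{Zha22}), and the argument with inertia is the classical one for bounding the cohomological dimension of a local field \cite[II, \S4.3]{Ser94}. What we believe to be new is the use of $\W(\kbar)$ in place of the vanishing theorems over deeply ramified fields, and the direct proof that results from it.

In the first part, we recall the complex and rewrite it with cocycles. In the second part, we prove the theorem. Everything is proved from the four classical results listed at the end of the notations.

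\section*{Notations}

\subsection*{Fields and groups}

Let $C$ be the completion of an algebraic closure $\overline K$ of $K$, and $C^\flat$ its tilt, a complete algebraically closed field of characteristic $p$. Choose $\widetilde\pi=(\pi_n)_n$ and $\varepsilon=(\zeta_{p^n})_n$ in $C^\flat$, with $\pi_0$ a uniformizer of $K$ and $\zeta_{p^n}$ a primitive $p^n$-th root of unity. Put $K_\pi=\bigcup_nK(\pi_n)$, $K_\zeta=\bigcup_nK(\zeta_{p^n})$ and $L=K_\pi K_\zeta$. We write $G_L\subset G_\pi\subset G_K$ for the Galois groups of $\overline K$ over $L$, $K_\pi$ and $K$.

Let $\chi$ be the cyclotomic character, and define $c\colon G_K\to\ZZ_p$ by $g(\widetilde\pi)=\varepsilon^{c(g)}\widetilde\pi$. Then
\[
c(gg')=c(g)+\chi(g)c(g'),\qquad G_\pi=c^{-1}(0).
\]
As in \cite{Car13,Zha22}, we fix $\tau\in G_K$ with $c(\tau)=\chi(\tau)=1$. The pair $(c,\chi)$ identifies $G_K/G_L$ with $\ZZ_p\rtimes\chi(G_K)$, and $\chi(G_K)$ is open in $\ZZ_p^\times$. Hence
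\[
\Sigma=\{g\in G_K\,;\ c(g)\in\NN,\ \chi(g)\in\ZZ_{>0}\}
=\{\tau^mh\,;\ m\in\NN,\ h\in G_\pi,\ \chi(h)\in\ZZ_{>0}\}
\]
is dense in $G_K$ (here $0\in\NN$).

\subsection*{Rings and topologies}

Put $F_0=k(\!(\widetilde\pi)\!)\subset C^\flat$. Let $\kbar$ and $\Fsep$ be the separable closures of $k$ and $F_0$ in $C^\flat$. The field $\kbar$ identifies $G_K$-equivariantly with the residue field of $\overline K$. Let $\Oe\subset\W(C^\flat)$ be the $p$-adic completion of $\W(k)[\![u]\!][1/u]$, where $u=[\widetilde\pi]$, and let $\Our$ be the $p$-adic completion of its maximal unramified extension in $\W(C^\flat)$. The latter contains $\W(k')$ for every finite extension $k'/k$, so that
\[
\W(\kbar)\subset\Our\subset\W(C^\flat).
\]
These are $\varphi$-stable complete discrete valuation rings with uniformizer $p$, and their residue fields $\kbar\subset\Fsep\subset C^\flat$ are separably closed. The outer two are stable under $G_K$, and the middle one under $G_\pi$.

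A $\ZZ_p$-representation is a finitely generated $\ZZ_p$-module $T$, possibly with torsion, with a continuous linear action of $G_K$. Given such a $T$, we put
\[
P=\W(\kbar)\otimes_{\ZZ_p}T,\qquad A=\Our\otimes_{\ZZ_p}T,\qquad M=\W(C^\flat)\otimes_{\ZZ_p}T,
\]
so that $T\subset P\subset A\subset M$. Galois groups act diagonally, and $\varphi$ acts on the first factor.

We give $T$, $P$ and $A$ the $p$-adic topology. We give $M$ the weak topology, for which a basis of neighborhoods of $0$ is formed by the images of
$\big(p^n\W(C^\flat)+u^n\W(\mathcal O_{C^\flat})\big)\otimes T$.
These are $G_K$-stable subgroups, $M$ is separated and complete, and all the actions above are continuous. On $\W(C^\flat)$, the weak topology is that of coordinatewise convergence. As $\kbar$ is discrete in $C^\flat$, the topology induced by $M$ on $P$ and on $T$ is the $p$-adic one.

\subsection*{Cohomology and classical results}

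All cochains are continuous. We write $\CC^\bullet$ for the complex of inhomogeneous cochains and $d$ for its differential, which commutes with $\varphi$. For $a\in M$, we always regard $da\colon g\mapsto ga-a$ as a cocycle $G_K\to M$, even when $a\in A$. Besides the Hochschild--Serre spectral sequence for discrete modules, we use the following results.

\begin{enumerate}
\item[(a)] (Field of norms, \cite{Win83}.) The action on $C^\flat$ identifies $G_\pi$ with $\Gal(\Fsep/F_0)$.
\item[(b)] (Fontaine, \cite[A.1.2]{Fon90}.) The $\Oe$-module $A^{G_\pi}$ is finitely generated, and the natural map $\Our\otimes_{\Oe}A^{G_\pi}\to A$ is bijective.
\item[(c)] (Hilbert 90, \cite[X, \S1]{Ser68}.) Let $E'/E$ be a Galois extension and $X$ a discrete $E'$-vector space with a continuous semi-linear action of $\Gal(E'/E)$. Then $X$ is equivariantly a direct sum of copies of $E'$, and $\HH^i(\Gal(E'/E),X)=0$ for $i\geq1$.
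\item[(d)] (Lang, \cf \cite[II, \S3]{Ser94}.) The inertia subgroup $I\subset G_K$ satisfies $\HH^i(I,X)=0$ for all $i\geq2$ and all discrete torsion $I$-modules $X$.
\end{enumerate}
The first two are already needed to define the $(\varphi,\tau)$-module of $T$.

\section{The complex \texorpdfstring{$\Cpt$}{C(phi,tau)}}

In this part, we state the theorem precisely and identify $D_{\tau,0}$ with a group of cocycles. We fix a $\ZZ_p$-representation $T$.

\subsection{Definition of the complex}

\begin{notation}
Put $D=A^{G_\pi}$ and $D_\tau=\W(C^\flat)^{G_L}\otimes_{\Oe}D$. By (b), we have $M=\W(C^\flat)\otimes_{\Oe}D$, with $h\in G_\pi$ acting as $h\otimes1$. Since $D$ is a direct sum of cyclic modules and $G_L$ acts coordinatewise on Witt vectors, this gives
\[
D_\tau=M^{G_L}.
\]
By definition, $\tau_D$ is the action of $\tau$ on $M^{G_L}$, and we simply denote it by $\tau$. For $x\in D_\tau$ and $m\in\NN$, put
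\[
s_x(m)=\sum_{0\leq i<m}\tau^ix.
\]
\end{notation}

\begin{definition}[\cf {\cite[\S1.1]{Zha22}}]\label{def:complex}
Put
\[
D_{\tau,0}=\big\{x\in D_\tau\,;\ hx=s_x(\chi(h))\text{ for all }h\in G_\pi\text{ with }\chi(h)\in\ZZ_{>0}\big\}.
\]
The complex $\Cpt(T)$ is $D\to D\oplus D_{\tau,0}\to D_{\tau,0}$, in degrees $0,1,2$, with differentials
\[
x\mapsto\big((\varphi-1)x,(\tau-1)x\big),\qquad (y,z)\mapsto(\tau-1)y-(\varphi-1)z.
\]
(That these maps take values in the indicated groups is part of proposition \ref{prop:cocycles}.) For a $\QQ_p$-representation $V$, the complex $\Cpt(V)$ is defined in the same way, with $p$ inverted in the coefficient rings.
\end{definition}

\begin{theorem}\label{thm:main}
For all $i\in\NN$, there are canonical isomorphisms
\[
\theta^i\colon\HH^i(\Cpt(T))\xrightarrow{\ \sim\ }\HH^i(G_K,T),
\]
functorial in the $\ZZ_p$-representation $T$. The same holds for $\QQ_p$-representations.
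\end{theorem}

\subsection{The group \texorpdfstring{$D_{\tau,0}$}{D(tau,0)}}

\begin{notation}
Let $\cZ$ be the group of $1$-cocycles $G_K\to M$ which vanish on $G_\pi$. It is stable under $\varphi$. By the definition of $D$,
\begin{equation}\label{eq:D}
D=\{a\in A\,;\ da\in\cZ\}.
\end{equation}
\end{notation}

\begin{proposition}\label{prop:cocycles}
The map $z\mapsto z(\tau)$ is an isomorphism $\cZ\to D_{\tau,0}$. It identifies $\Cpt(T)$ with
\begin{equation}\label{eq:complex}
D\xrightarrow{\ \alpha\ }D\oplus\cZ\xrightarrow{\ \beta\ }\cZ,\qquad
\alpha(x)=\big((\varphi-1)x,dx\big),\quad \beta(y,z)=dy-(\varphi-1)z.
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in\cZ$ and $x=z(\tau)$. For $g\in G_K$ and $h\in G_\pi$, the cocycle relation gives $z(gh)=z(g)$ and $z(hg)=hz(g)$. If $h\in G_L$, then $\tau^{-1}h\tau\in G_L\subset G_\pi$, so $hx=z(h\tau)=z(\tau)=x$. Thus $x\in D_\tau$. For $g=\tau^mh\in\Sigma$, we have
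\[
z(g)=z(\tau^m)=s_x(m)=s_x(c(g)).
\]
As $\Sigma$ is dense, $x$ determines $z$. If $h\in G_\pi$ and $\chi(h)\in\ZZ_{>0}$, then $h\tau\in\Sigma$ and $c(h\tau)=\chi(h)$, so $hx=z(h\tau)=s_x(\chi(h))$. Thus $x\in D_{\tau,0}$.

Conversely, let $x\in D_{\tau,0}$, and let $U\subset M$ be a $G_K$-stable open subgroup. Since $\tau^{p^n}\to1$ in $G_K/G_L$, for $n$ large we have $\tau^{p^n}x\equiv x\bmod U$ and $p^nM\subset U$. Any $p^{2n}$ consecutive terms of the sequence $(\tau^ix)_i$ then have their sum in $U$, so $s_x$ is periodic modulo $U$ with period $p^{2n}$. Hence $s_x$ extends to a continuous map $\ZZ_p\to M$.

Put $z(g)=s_x(c(g))$. This map is continuous, vanishes on $G_\pi$, and sends $\tau$ to $x$. It suffices to check the cocycle relation for $g,g'\in\Sigma$. Write $g=\tau^mh$, $l=\chi(h)$ and $m'=c(g')$. Since $h\tau\equiv\tau^lh$ modulo $G_L$ and $hx=s_x(l)$, we get
\[
z(g)+gz(g')=s_x(m)+\sum_{0\leq i<m'}\tau^{m+li}s_x(l)=s_x(m+lm')=z(gg').
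\]
So $z\in\cZ$. Finally, evaluation at $\tau$ commutes with $\varphi$ and sends $dy$ to $(\tau-1)y$.
\end{proof}

\section{Comparison with Galois cohomology}

In this part, we prove theorem \ref{thm:main}, working with the complex \eqref{eq:complex}. We need two lemmas.

\subsection{The operator \texorpdfstring{$\varphi-1$}{phi-1}}

\begin{lemma}\label{lem:AS}
\textup{(1)} On each of $P$, $A$ and $M$, the map $\varphi-1$ is surjective with kernel $T$.

\textup{(2)} For $X\in\{P,M\}$, the following sequence of complexes is exact:
\[
0\to\CC^\bullet(G_K,T)\to\CC^\bullet(G_K,X)\xrightarrow{\varphi-1}\CC^\bullet(G_K,X)\to0.
\]
\end{lemma}

\begin{proof}
For (2), it is enough that $\varphi-1$ has a continuous set-theoretic section on $X$. Neither this nor (1) involves the Galois action, so we may assume that $T$ is $\ZZ_p$ or $\ZZ/p^n\ZZ$.

(1) Let $R$ be one of the three coefficient rings. On the separably closed field $R/p$, the map $x\mapsto x^p-x$ is surjective with kernel $\FF_p$. By induction, $\varphi-1$ is surjective on $R/p^n$ with kernel $\ZZ/p^n\ZZ$. These kernels form a surjective system, so we can pass to the limit.

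(2) On the maximal ideal of $\mathcal O_{C^\flat}$, the map $\varphi-1$ has the continuous inverse $y\mapsto-\sum_{j\geq0}y^{p^j}$. This ideal is open in $C^\flat$, so by translating to each of its cosets we get a continuous section $\overline\sigma$ of $\varphi-1$ on $C^\flat$. For $y=y_0\in\W(C^\flat)$, define
\[
x_j=[\overline\sigma(y_j\bmod p)],\qquad y_{j+1}=\frac{y_j-(\varphi-1)x_j}{p},\qquad \sigma(y)=\sum_{j\geq0}p^jx_j.
\]
Then $(\varphi-1)\sigma(y)=y$, and $x_j$ is a continuous function of $y\bmod p^{j+1}$. So $\sigma$ gives a continuous section on $\W(C^\flat)$ and on each $\W(C^\flat)/p^n$, hence on $M$. It maps $P$ into $P$, because $(\varphi-1)^{-1}(P)=P$ by (1).
\end{proof}

\subsection{Cohomological vanishing}

\begin{lemma}\label{lem:vanishing}
We have $\HH^1(G_\pi,A)=0$, and $\HH^i(G_K,P)=0$ for all $i\geq2$.
\end{lemma}

\begin{proof}
Assume first that $pT=0$, so that $A=\Fsep\otimes T$ and $P=\kbar\otimes T$ are discrete. The first assertion follows from (a) and (c). For the second, consider the spectral sequence
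\[
\HH^r\big(\Gal(\kbar/k),\HH^s(I,P)\big)\Longrightarrow\HH^{r+s}(G_K,P).
\]
The terms with $s\geq2$ vanish by (d). As $I$ acts trivially on $\kbar$, each $\HH^s(I,P)$ is a discrete $\kbar$-vector space on which $\Gal(\kbar/k)$ acts semi-linearly. So the terms with $r\geq1$ vanish by (c), and nothing remains in total degree $\geq2$.

In general, let $X$ be $A$ or $P$, and let $f_0$ be a cocycle with values in $X$, for the group and degree under consideration. Suppose that $f_n$ is such a cocycle with values in $p^nX$. By the first case applied to $p^nT/p^{n+1}T$, its image in $p^nX/p^{n+1}X$ is the coboundary of a locally constant cochain. Lift this cochain to a locally constant cochain $b_n$ with values in $p^nX$. Then $f_{n+1}=f_n-db_n$ has values in $p^{n+1}X$. The series $b=\sum_nb_n$ converges uniformly, and $f_0=db$.
\end{proof}

\begin{corollary}\label{cor:normalize}
Let $f\colon G_K\to M$ be a $1$-cocycle with $f(G_\pi)\subset P$. Then $f+da\in\cZ$ for some $a\in A$.
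\end{corollary}

\begin{proof}
Since $M$ induces the $p$-adic topology on $P$, the restriction of $f$ to $G_\pi$ is a $p$-adically continuous cocycle with values in $P\subset A$. It is a coboundary in $A$ by lemma \ref{lem:vanishing}.
\end{proof}

\subsection{Computation of \texorpdfstring{$\HH^i(\Cpt)$}{the cohomology}}

\begin{proof}[Proof of theorem \ref{thm:main}]
\emph{Degree $0$.} By \eqref{eq:D} and lemma \ref{lem:AS}, we have
$\ker\alpha=\{x\in A\,;\ \varphi x=x,\ dx=0\}=T^{G_K}$. We let $\theta^0$ be the identity.

\medskip
\emph{Degree $1$.} Let $(y,z)\in\ker\beta$, and choose $a\in A$ with $(\varphi-1)a=y$. The cocycle $z-da$ is killed by $\varphi-1$, so it has values in $T$. Put
\[
\theta^1(y,z)=[z-da]\in\HH^1(G_K,T).
\]
The class does not depend on $a$, which is unique modulo $T$. It is zero if $(y,z)=\alpha(x)$, since we can then take $a=x$.

For injectivity, suppose that $z-da=dt$ with $t\in T$. Then $x=a+t$ satisfies $dx=z\in\cZ$. Hence $x\in D$ by \eqref{eq:D}, and $(y,z)=\alpha(x)$.

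For surjectivity, let $f\colon G_K\to T$ be a cocycle. By corollary \ref{cor:normalize}, there is $a\in A$ such that $z=f+da\in\cZ$. The element $y=(\varphi-1)a$ satisfies $dy=(\varphi-1)z\in\cZ$. Hence $y\in D$, $\beta(y,z)=0$ and $\theta^1(y,z)=[f]$.

\medskip
\emph{Degree $2$.} Let $\partial\colon\HH^1(G_K,M)\to\HH^2(G_K,T)$ be the connecting map given by lemma \ref{lem:AS}~(2). Thus $\partial[f]=[db]$ for any $b\in\CC^1(G_K,M)$ with $(\varphi-1)b=f$. For $z\in\cZ$, put
\[
\theta^2(z)=\partial[z].
\]
This map kills $dD$ and $(\varphi-1)\cZ$, so it is defined on the cokernel of $\beta$.

For injectivity, suppose that $\theta^2(z)=0$, and write $z=(\varphi-1)b$ as above. After subtracting from $b$ a cochain with values in $T$, we may assume that $db=0$. As $z$ vanishes on $G_\pi$, we have $b(G_\pi)\subset T$. By corollary \ref{cor:normalize}, there is $a\in A$ such that $z'=b+da\in\cZ$. The element $y=(\varphi-1)a$ satisfies $dy=(\varphi-1)z'-z\in\cZ$. Hence $y\in D$ and $z=-\beta(y,z')$.

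For surjectivity, let $\xi$ be a $2$-cocycle with values in $T$. By lemma \ref{lem:vanishing}, we have $\xi=db$ for some $b\in\CC^1(G_K,P)$. Put $f=(\varphi-1)b$. Then $df=(\varphi-1)\xi=0$, so $f$ is a cocycle with values in $P$, and $\partial[f]=[\xi]$. By corollary \ref{cor:normalize}, there is $a\in A$ such that $z=f+da\in\cZ$, and $\theta^2(z)=\partial[f]=[\xi]$.

\medskip
\emph{Degrees $i\geq3$.} The complex is zero in these degrees. Lemma \ref{lem:AS}~(2) gives an exact sequence
\[
\HH^{i-1}(G_K,P)\to\HH^i(G_K,T)\to\HH^i(G_K,P),
\]
whose outer terms vanish by lemma \ref{lem:vanishing}. So $\HH^i(G_K,T)=0$.

\medskip
\emph{Functoriality.} The maps $\theta^i$ are $\ZZ_p$-linear and independent of the choices of $a$ and $b$. A morphism $T\to T'$ carries such choices for $T$ to such choices for $T'$, so the $\theta^i$ are functorial.

\medskip
\emph{Rational coefficients.} Let $V$ be a $\QQ_p$-representation and $T\subset V$ a stable lattice. The module $D_\tau$ of $T$ is torsion-free and the equations defining $D_{\tau,0}$ are linear, so $\Cpt(V)=\Cpt(T)[1/p]$. By compactness of $G_K$, we also have $\CC^\bullet(G_K,V)=\CC^\bullet(G_K,T)[1/p]$. We obtain the isomorphisms for $V$ by inverting $p$. If $T'\subset V'$ is another stable lattice, any morphism $V\to V'$ maps $T$ into $p^{-n}T'$ for some $n$. Hence these isomorphisms are independent of the lattice and functorial in $V$.
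\end{proof}

\begin{remark}
The $\theta^i$ come from a functorial isomorphism $\Cpt(T)\simeq\CC^\bullet(G_K,T)$ in the derived category. Indeed, let $\mathcal K$ be the complex with
\[
\mathcal K^i=\CC^{i-1}(G_K,M)\oplus\CC^i(G_K,M),\qquad (y,z)\mapsto\big(dy+(-1)^i(\varphi-1)z,\ dz\big).
\]
By lemma \ref{lem:AS}~(2), the map $f\mapsto(0,f)$ is a quasi-isomorphism $\CC^\bullet(G_K,T)\to\mathcal K$. The complex \eqref{eq:complex} is a subcomplex of $\mathcal K$. With $a$ and $b$ as in the definitions of $\theta^1$ and $\theta^2$, the cocycle $(y,z)\in\mathcal K^1$ is cohomologous to $(0,z-da)$, and $(z,0)\in\mathcal K^2$ is cohomologous to $(0,db)$. So the inclusion induces the $\theta^i$, and is a quasi-isomorphism too.
\end{remark}

\begin{remark}
(1) We used that $p$ is odd only for the existence of $\tau$, and we never needed $\Gal(L/K_\pi)$ to be procyclic. The proof is therefore valid for $p=2$ whenever $G_K$ has an element $\tau$ with $c(\tau)=\chi(\tau)=1$.

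(2) Let $R$ be a ring with $\Our\subset R\subset\W(C^\flat)$, stable under $\varphi$ and $\tau$. Assume that it is a complete discrete valuation ring with uniformizer $p$ and separably closed residue field. Then the theorem also holds with $D_{\tau,0}\cap(R\otimes T)$ in place of $D_{\tau,0}$. Indeed, the proof of lemma \ref{lem:AS}~(1) gives $(\varphi-1)^{-1}(R\otimes T)=R\otimes T$. So the cocycles $f+da$ constructed above send $\tau$ into $R\otimes T$, and $b+da$ does so whenever $z=(\varphi-1)b$ does. Coefficients of this kind are treated by a separate comparison in \cite[\S3.2]{Zha22}.
\end{remark}

\subsection{An example}

\begin{example}
Let $T=\ZZ_p(1)$, with basis $\varepsilon$, and let $\lambda\in\W(k)$. The cocycle $z(g)=\lambda c(g)\otimes\varepsilon$ lies in $\cZ$, and corresponds to $\lambda\otimes\varepsilon\in D_{\tau,0}$. Choose $\mu\in\W(\kbar)$ with $(\varphi-1)\mu=\lambda$, and take $b(g)=\mu c(g)\otimes\varepsilon$. Then
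\[
db(g,g')=(g\mu-\mu)\,\chi(g)\,c(g')\otimes\varepsilon.
\]
Thus $\theta^2(\lambda\otimes\varepsilon)$ is the cup product of the unramified character $g\mapsto g\mu-\mu\in\ZZ_p$ with the Kummer class of the uniformizer $\pi_0$.
\end{example}

\begin{thebibliography}{Win83}

\bibitem[Car13]{Car13} X.~Caruso, \emph{Repr\'esentations galoisiennes $p$-adiques et $(\varphi,\tau)$-modules}, Duke Math. J. \textbf{162} (2013), 2525--2607.

\bibitem[CC99]{CC99} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999), 241--268.

\bibitem[DZ26]{DZ26} H.~Du and L.~Zhao, \emph{A prismatic Herr complex for Bloch--Kato Selmer groups}, arXiv:2611.37653.

\bibitem[Fon90]{Fon90} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 249--309.

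\bibitem[GZ24]{GZ24} H.~Gao and L.~Zhao, \emph{Cohomology of $(\varphi,\tau)$-modules}, arXiv:2402.02492.

\bibitem[Her98]{Her98} L.~Herr, \emph{Sur la cohomologie galoisienne des corps $p$-adiques}, Bull. Soc. Math. France \textbf{126} (1998), 563--600.

\bibitem[Ser68]{Ser68} J.-P.~Serre, \emph{Corps locaux}, 2nd edition, Hermann, 1968.

\bibitem[Ser94]{Ser94} J.-P.~Serre, \emph{Cohomologie galoisienne}, 5th edition, Lecture Notes in Math. \textbf{5}, Springer, 1994.

\bibitem[Tav11]{Tav11} F.~Tavares Ribeiro, \emph{An explicit formula for the Hilbert symbol of a formal group}, Ann. Inst. Fourier \textbf{61} (2011), 261--318.

\bibitem[Win83]{Win83} J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

\bibitem[Yua25]{Yua25} Y.~Yuan, \emph{Multivariable period rings of $p$-adic false Tate curve extension}, arXiv:2505.24064.

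\bibitem[Zha22]{Zha22} L.~Zhao, \emph{Galois cohomology of $p$-adic fields and $(\varphi,\tau)$-modules}, arXiv:2201.11235.

\end{thebibliography}

\end{document}
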